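\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\re}{{\mathbb{R}}}
\newcommand{\R}{{\mathbb{R}}^n}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\fin}{\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{LEM}{Lemma}

\title{A short proof of the continuity of composition operators in Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem, due to Marcus and Mizel for $m=1$ and completed by Bourdaud and Moussai for $m\geq 2$, that an operator $T_f(g):=f\circ g$ which maps $W^m_p(\R)$ into itself is continuous. The proof covers all $m\geq 1$ and $1\leq p<+\infty$, as well as the Adams-Frazier spaces, and it relies on no earlier result on composition. A truncation reduces the problem to compactly supported functions $f$, and one integration by parts reduces it to smooth ones.
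\end{abstract}

\section{Introduction}

Our aim is a simple proof of the automatic continuity of composition operators. Besides the Sobolev space $W^m_p(\R)$, the statement concerns the Adams-Frazier space \cite{AF}
\[ A^m_p(\R):=\{g\in W^m_p(\R)\,:\,\nabla g\in L_{mp}(\R)\}\,.\]

\begin{thm}\label{main} Let $m,n\geq 1$ be integers, let $1\leq p<+\infty$, and let $E$ be either $W^m_p(\R)$ or $A^m_p(\R)$. Let $f:\re\to\re$ be any function which acts on $E$, in the sense that $T_f(g):=f\circ g$ belongs to $E$ for every $g\in E$. Then $T_f:E\to E$ is continuous.
\end{thm}

This result was obtained in several stages:
\begin{itemize}
\item $m=1$, by Ancona \cite{An} for $p=2$ and by Marcus and Mizel \cite{MM} for all $p$;
\item $W^m_p$ with $1+(1/p)<m<n/p$, where only linear functions act, by Dahlberg \cite{Da};
\item $m>\max(1,n/p)$ and $p>1$, by Bourdaud and Lanza de Cristoforis \cite{BL};
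\item all other cases, by Bourdaud and Moussai \cite{BM}.
\end{itemize}
The proof in \cite{BM} starts from the case by case description of the acting functions, and from norm estimates involving locally uniform Sobolev spaces \cite{B91,B10}. It computes the norm of the leading term of the chain rule by means of a partition of unity on the range, then concludes by the Riesz-Scheff\'e theorem and a polarization identity. The case $m=1$ is quoted from \cite{MM}. We replace all this by two observations.

\medskip
1- {\em The hypothesis itself controls $f$ at infinity.} Let $\tau_R$ be a smooth function which vanishes on $[-R,R]$ and is the identity outside $[-2R,2R]$, and write
\[ f=(f-f\circ\tau_R)+f\circ\tau_R\,.\]
The first term has compact support. The second one contributes $T_f(\tau_R\circ g)$, and $\tau_R\circ g$ is small in $A^m_p$ for large $R$. But an acting function sends small test functions to small functions, as one sees by placing translates side by side.

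\medskip
2- {\em One inequality controls the roughness of $f$.} This is Lemma~\ref{ip} below, a one-line integration by parts against an auxiliary function $V$. Three choices of $V$ deal with $m\geq2$, with $m=1$, and with the exceptional space $W^2_1$. The chain rule and the integration by parts are applied to smooth functions only.

\medskip
To our knowledge, this use of truncation is new, and so are the last two choices of $V$ in this problem. The other ingredients are borrowed. The integration by parts, with the first choice of $V$, is Bourdaud's \cite{B91}, and it is also central in \cite{BM}. Continuity is derived from a smooth approximation of $f$ in \cite{La,BL,BM}; for $m=1$, compare the argument by Lusin's theorem in \cite{BC}. Section~\ref{acting} reproves the few necessary conditions that we need. Its arguments are variants of known ones: the zigzag path used in the theory of bounded variation \cite{Jo} (the resulting Lipschitz condition is in \cite{MM2}), the gliding hump \cite[Section~4]{B22}, and the dilations of \cite{Da,B91}.

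\section*{Plan - Notation}

Section~\ref{spaces} contains the background on function spaces, Section~\ref{acting} draws three consequences from the acting property, and Section~\ref{cont} establishes the continuity.

We write $\D$ for the space of smooth, compactly supported, real functions on $\R$, and $\nabla^\ell u$ for the array of the partial derivatives of order $\ell$ of $u$. The letter $c$ stands for constants whose value may change. We fix mollifiers on the line, $\theta_\nu(t):=\nu\theta(\nu t)$, where $\theta\geq0$ is smooth and compactly supported, with integral $1$.

\section{Adams-Frazier spaces and truncation}\label{spaces}

\subsection{Function spaces}

We endow $E$ with the norm $\|u\|:=\|u\|_p+[u]$, where
\[ [u]:=\|\nabla^mu\|_p\ \ \mbox{if } E=W^m_p\,,\qquad [u]:=\|\nabla^mu\|_p+\|\nabla u\|_{mp}\ \ \mbox{if } E=A^m_p\,.\]
The following facts are classical, see \cite{AdF,Ni}.
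\begin{itemize}
\item This norm is equivalent to the usual one, $E$ is complete, and $\D$ is dense in $E$. (For the density in $A^m_p$, note that $A^m_p=W^m_p\cap W^1_{mp}$ by Poincar\'e's inequality on unit cubes, then cut off and mollify.)
\item If $m=1$ or $m\geq n/p$, then $A^m_p=W^m_p$ with equivalent norms (Sobolev imbedding).
\item For $u\in A^m_p$, the Gagliardo-Nirenberg inequality gives
\be\label{GN} \|\nabla^\ell u\|_{mp/\ell}\leq c\,\big(\|\nabla u\|_{mp}+\|\nabla^mu\|_p\big)\,,\qquad 1\leq\ell\leq m\,.\ee
\end{itemize}

For a smooth function $\varphi$ on $\re$ and $u\in\D$, the chain rule reads
\be\label{chain} \nabla^m(\varphi\circ u)=\sum_{s=1}^m(\varphi^{(s)}\circ u)\,P_s(u)\,,\ee
where the entries of $P_s(u)$ are linear combinations of products $u^{(\alpha_1)}\cdots u^{(\alpha_s)}$, with $|\alpha_i|\geq1$ and $\sum|\alpha_i|=m$. In particular $P_1(u)=\nabla^mu$ and
\be\label{top} |P_m(u)|^p\leq c\sum_{j=1}^n|\partial_ju|^{mp}\,.\ee
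By (\ref{GN}) and H\"older's inequality, {\em each $P_s$ is continuous from $A^m_p$ to $L_p$}.

\subsection{Truncation}

Fix a smooth function $\chi:\re\to[0,1]$, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. For $R\geq1$, put $\tau_R(t):=t\,\chi(t/R)$.

\begin{LEM}\label{trunc} If a sequence $(g_k)$ of $\D$ converges in $E=A^m_p$, then
\[\lim_{R\to+\infty}\ \sup_k\|\tau_R\circ g_k\|=0\,.\]
\end{LEM}

{\bf Proof.} We have $|\tau_R(t)|\leq|t|$, and $\tau_R',\ldots,\tau_R^{(m)}$ are bounded independently of $R$, since $\tau_R(t)=R\,\tau_1(t/R)$. All these functions vanish on $[-R,R]$. With $\Omega:=\{|g_k|>R\}$, formula (\ref{chain}) gives
\[ \|\tau_R\circ g_k\|\leq \|g_k\|_{L_p(\Omega)}+c\,\|\nabla g_k\|_{L_{mp}(\Omega)}+c\sum_{s=1}^m\|P_s(g_k)\|_{L_p(\Omega)}\,.\]
The measure of $\Omega$ is at most $R^{-p}\sup_k\|g_k\|_p^p$. The sequences $|g_k|^p$, $|\nabla g_k|^{mp}$ and $|P_s(g_k)|^p$ converge in $L_1$, so they are equi-integrable, and the lemma follows.\fin

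\section{Functions acting by composition}\label{acting}

Throughout this section, $f$ is a function which acts on $E$.

\begin{prop}\label{reg} The function $f$ is locally Lipschitz, $f(0)=0$, and $f\circ\gamma\in W^m_p(\re)_{loc}$ for every smooth $\gamma:\re\to\re$.
\end{prop}

{\bf Proof.} The constant $T_f(0)$ belongs to $L_p$, so $f(0)=0$. Let $\gamma$ be smooth, or merely Lipschitz if $m=1$. On any given cube, $x\mapsto\gamma(x_1)$ coincides with an element of $E$. Hence $f\circ\gamma$ is a.e.\ equal to an element of $W^m_p(\re)_{loc}$, and thus to a continuous function.

In particular $f=\tilde f$ a.e., with $\tilde f$ continuous. Given $b\in\re$, take $\gamma(t):=b$ for $t\leq0$ and $\gamma(t):=b+e^{-1/t}$ for $t>0$. Then $f\circ\gamma$ equals $f(b)$ for $t\leq 0$, and $\tilde f\circ\gamma$ for almost every $t>0$. This forces $f(b)=\tilde f(b)$. So $f$ is continuous, and it is of class $C^1$ if $m\geq2$.

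Let $m=1$, and suppose that $f$ is not Lipschitz on some compact interval. That interval contains points $a_k\neq b_k$ with $|f(a_k)-f(b_k)|\geq2^k|a_k-b_k|$. As $f$ is bounded there, $\sum|a_k-b_k|<+\infty$; passing to a subsequence, we also have $\sum|a_{k+1}-a_k|<+\infty$. Let $N_k$ be the least integer with $N_k|a_k-b_k|\geq2^{-k}$. Consider the path which makes $N_1$ round trips from $a_1$ to $b_1$, moves to $a_2$, makes $N_2$ round trips from $a_2$ to $b_2$, and so on. Its length is finite. Its arc length parametrization, extended by constants, is a Lipschitz function $\gamma$. On a bounded interval, the continuous function $f\circ\gamma$ has variation at least $\sum N_k|f(a_k)-f(b_k)|=+\infty$. This contradicts $f\circ\gamma\in W^1_p(\re)_{loc}$.\fin

\begin{prop}\label{small} For every $\varepsilon>0$ there is $\delta>0$ such that $\|f\circ u\|\leq\varepsilon$ for all $u\in\D$ with $\|u\|\leq\delta$.
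\end{prop}

{\bf Proof.} Otherwise there are $u_k\in\D$ with $\|u_k\|\leq2^{-k}$ and $\|f\circ u_k\|>\varepsilon$. After translations, their supports lie in pairwise disjoint open balls $B_k$. Then $u:=\sum u_k$ belongs to $E$, and so does $f\circ u$. Since $f(0)=0$, the number $\|f\circ u_k\|$ is the norm of $f\circ u$ with all integrals restricted to $B_k$. The balls being disjoint, it tends to $0$, a contradiction.\fin

The next statement concerns the only Sobolev spaces which may differ from $A^m_p$.

\begin{prop}\label{sub} Let $E=W^m_p(\R)$ with $2\leq m<n/p$. If $(m,p)=(2,1)$, then $f''\in L_1(\re)$. Otherwise $f$ is linear.
\end{prop}

{\bf Proof.} Take $\delta$ from Proposition~\ref{small} with $\varepsilon=1$, and $u\in\D$ with $u(x)=x_1$ on $[-1,1]^n$. For large $a$, define $r\in\,]0,1]$ by $a\,r^{(n/p)-m}\|u\|=\delta$. Then $v(x):=a\,u(x/r)$ satisfies $\|v\|\leq\delta$, so that $\|\nabla^m(f\circ v)\|_p\leq1$. After rescaling, this becomes
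\be\label{growth} \|\nabla^m(f\circ(au))\|_p\leq r^{m-(n/p)}=c\,a\,.\ee
Restricting to the cube $[-1,1]^n$, we get
\[ \int_{-a}^a|f^{(m)}(t)|^p\,\mathrm{d}t\leq c\,a^{1+p-mp}\,.\]
If $(m,p)=(2,1)$, the exponent is $0$ and $f''\in L_1(\re)$. Otherwise it is negative, so $f^{(m)}=0$ and $f$ is a polynomial. If its degree $d$ were at least $2$, the left side of (\ref{growth}) would grow like $a^d$, because $\nabla^m(u^d)\neq0$.\fin

\section{Continuity theorems}\label{cont}

We shall deduce Theorem~\ref{main} from the following particular case, in which $f$ is not assumed to act.

\begin{thm}\label{suff} Let $E=A^m_p(\R)$, or let $(m,p)=(2,1)$ and $E=W^2_1(\R)$. If $f$ is Lipschitz, $f(0)=0$ and $f^{(m)}\in L_p(\re)$, then $T_f$ maps $E$ continuously into $E$.
\end{thm}

\subsection{Main tools}

\begin{LEM}\label{test} Let $f$ be continuous. Assume that $(f\circ g_k)$ is a Cauchy sequence of $E$ whenever $(g_k)$ is a sequence of $\D$ which converges in $E$. Then $T_f$ maps $E$ continuously into $E$.
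\end{LEM}

{\bf Proof.} If $g_k\in\D$ and $g_k\to g$, the limit of $(f\circ g_k)$ is $f\circ g$, as we see along a subsequence converging a.e. Now let $u_k\to u$ in $E$. By density and what precedes, there are $g_k\in\D$ with $\|g_k-u_k\|+\|f\circ g_k-f\circ u_k\|\leq1/k$. Then $g_k\to u$, hence $f\circ u_k\to f\circ u$.\fin

\begin{LEM}\label{ip} Let $h\in L_1(\re)$ be continuous, let $u\in\D$, and let $V\in C^1(\R)$ have compact support. Then
\[ \Big|\int_{\R}(h\circ u)\,V\,\partial_ju\dx\Big|\leq\|h\|_1\,\|\partial_jV\|_1\,.\]
\end{LEM}

{\bf Proof.} The integral equals $-\int(H\circ u)\,\partial_jV\dx$, where $H(t):=\int_0^th$, and $|H|\leq\|h\|_1$.\fin

\subsection{Proof of Theorem \ref{suff}}

Let $g_k\in\D$ tend to $g$ in $E$. As $f$ is Lipschitz and $f(0)=0$, the sequence $(f\circ g_k)$ converges in $L_p$. By Lemma~\ref{test}, it remains to see that it is a Cauchy sequence for the seminorm $[\,\cdot\,]$. Put $f_\nu:=\theta_\nu*f$. It suffices to prove that
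\begin{enumerate}
\item[(a)] for each $\nu$, $(f_\nu\circ g_k)_k$ is a Cauchy sequence for $[\,\cdot\,]$;
\item[(b)] $\sup_k\,[f\circ g_k-f_\nu\circ g_k]\to0$ as $\nu\to\infty$.
\end{enumerate}

\subsubsection{Proof of (a)}

For $s\geq1$, the function $f_\nu^{(s)}$ is bounded and Lipschitz, so $(f_\nu^{(s)}\circ g_k)_k$ is uniformly bounded and converges in measure. By dominated convergence, its product with a convergent sequence of $L_q$, $q<+\infty$, converges in $L_q$. If $E=A^m_p$, this applies to $(f_\nu'\circ g_k)\nabla g_k$ in $L_{mp}$, and to every term of (\ref{chain}) in $L_p$, which proves (a).

If $E=W^2_1$, it applies to $(f_\nu'\circ g_k)\nabla^2g_k$. The remaining term $(f_\nu''\circ g_k)P_2(g_k)$ converges locally in measure, and is dominated by $c\sum_j(h\circ g_k)(\partial_jg_k)^2$, where $h:=|f_\nu''|\in L_1\cap L_\infty(\re)$. We use the inequalities $t\,\tau_R(t)\geq0$ and $t^2\leq2R|t|+t\,\tau_R(t)$, and Lemma~\ref{ip} with $V:=\tau_R\circ\partial_jg_k$. For every measurable $B\subset\R$, they give
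\[ \int_B(h\circ g_k)(\partial_jg_k)^2\dx\leq2R\,\|h\|_\infty\int_B|\partial_jg_k|\dx+\|h\|_1\,\|\partial_j(\tau_R\circ\partial_jg_k)\|_1\,.\]
The sequence $(\partial_jg_k)$ converges in $W^1_1=A^1_1$. By Lemma~\ref{trunc}, the last term is small for large $R$, uniformly in $k$. Once $R$ is fixed, the preceding term is uniformly small if $B$ has small measure, or lies outside a large ball. By Vitali's theorem, $(f_\nu''\circ g_k)P_2(g_k)$ converges in $L_1$.

\subsubsection{Proof of (b)}

Put $\varphi:=f_\mu-f_\nu$ and $h:=|\varphi^{(m)}|^p$, and let $\mu,\nu\to\infty$. By the assumptions on $f$, both $\|\varphi\|_\infty$ and $\|h\|_1$ tend to $0$. Sobolev's inequality on unit intervals gives
\[ \|\varphi^{(s)}\|_\infty\leq c\,\big(\|\varphi\|_\infty+\|\varphi^{(m)}\|_p\big)\to0\,,\qquad s<m\,.\]
So the terms of $[\varphi\circ g_k]$ which involve $\varphi^{(s)}$ with $s<m$ tend to $0$ uniformly in $k$. By (\ref{top}), the $L_p$ norm of the term involving $\varphi^{(m)}$ is controlled by the integrals
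\[ I_k:=\int_{\R}(h\circ g_k)\,|\partial_jg_k|^{mp}\dx\,,\qquad j=1,\ldots,n\,.\]
We fix $j$ and show that $\sup_kI_k\to0$.

\medskip
{\em Case $m\geq2$.} Since $mp\geq2$, the function $V:=|\partial_jg_k|^{mp-2}\partial_jg_k$ is of class $C^1$. Lemma~\ref{ip} gives
\[ I_k\leq(mp-1)\,\|h\|_1\int_{\R}|\partial_jg_k|^{mp-2}\,|\partial_j^2g_k|\dx\,.\]
If $mp=2$, the last integral is $\|\partial_j^2g_k\|_1$. Otherwise it is at most $\|\partial_jg_k\|_{mp}^{mp-2}\|\partial_j^2g_k\|_{mp/2}$, and (\ref{GN}) applies. In both cases it is bounded in $k$.

\medskip
{\em Case $m=1$.} For $u\in W^1_p$ and $V\in\D$, put
\[ e(u,V):=\big\|\,|\partial_ju|^p-V\partial_ju\,\big\|_1\,.\]
This is the distance from $V$ to $\mathrm{sgn}(\partial_ju)|\partial_ju|^{p-1}$ in $L_1(|\partial_ju|\dx)$, a space in which $\D$ is dense. So, given $\varepsilon>0$, every $u$ admits a $V$ with $e(u,V)<\varepsilon$. As $e(\cdot,V)$ is continuous on $W^1_p$, the function $V$ chosen for $g$ also serves for all but finitely many $g_k$. Hence finitely many functions $V$ serve for the whole sequence, and Lemma~\ref{ip} gives
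\[ \sup_kI_k\leq\varepsilon\,\|h\|_\infty+c_\varepsilon\|h\|_1\,,\]
with $c_\varepsilon$ independent of $h$. Since $\|h\|_\infty\leq(2\|f'\|_\infty)^p$, we get $\sup_kI_k\to0$.

\medskip
We have proved that $\sup_k\,[f_\mu\circ g_k-f_\nu\circ g_k]\to0$ as $\mu,\nu\to\infty$. For fixed $k$, $f_\mu\circ g_k$ tends uniformly to $f\circ g_k$. The derivatives which occur in $[\,\cdot\,]$ form Cauchy sequences in their Lebesgue spaces, so they converge there to those of $f\circ g_k$. Thus $f\circ g_k\in E$, and (b) follows on letting $\mu\to\infty$.\fin

\subsection{Proof of Theorem \ref{main}}

Assume first that $E=W^m_p$ with $2\leq m<n/p$. By Proposition~\ref{sub}, either $f$ is linear, and there is nothing to prove, or $E=W^2_1$ and $f''\in L_1(\re)$. In the latter case $f'$ is bounded, and Theorem~\ref{suff} applies.

In all other cases we may take $E=A^m_p$. Let $(g_k)$ be a sequence of $\D$ which converges in $E$, and put
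\[ F_R:=f-f\circ\tau_R\,.\]
This function vanishes at $0$ and outside $[-2R,2R]$. By Proposition~\ref{reg}, it is Lipschitz and belongs to $W^m_p(\re)$. By Theorem~\ref{suff}, the sequence $(F_R\circ g_k)_k$ converges in $E$ for each $R$. On the other hand $\tau_R\circ g_k\in\D$, so Lemma~\ref{trunc} and Proposition~\ref{small} give
\[ \sup_k\|f\circ g_k-F_R\circ g_k\|=\sup_k\|f\circ(\tau_R\circ g_k)\|\to0\qquad(R\to+\infty)\,.\]
Therefore $(f\circ g_k)$ is a Cauchy sequence of $E$, and Lemma~\ref{test} completes the proof.\fin

\section*{Conclusion}

Two related questions lie outside the scope of this note.

1- {\em Homogeneous spaces.} Bourdaud and Moussai \cite{BM} also obtain continuity theorems on realizations of $\dot W^m_p\cap\dot W^1_{mp}$ and of $\dot W^2_1$, and on Sobolev algebras. These separate statements play no part in Theorem~\ref{main}, and we have not reproved them.

2- {\em Fractional orders.} Our reduction to compactly supported $f$ needs no information on the growth of $f$ at infinity. It would be interesting to know whether it extends to spaces of fractional order.

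\end{document}
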